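\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\Prop}{\mathtt{Prop}}
\newcommand{\Type}{\mathtt{Type}}
\newcommand{\CCw}{\ensuremath{\mathsf{CC}_\omega}}
\newcommand{\ECC}{\ensuremath{\mathsf{ECC}}}
\newcommand{\Z}{\ensuremath{\mathsf{Z}}}
\newcommand{\EM}{\ensuremath{\mathtt{EM}}}
\newcommand{\PI}{\ensuremath{\mathtt{PI}}}
\newcommand{\Iter}{\ensuremath{\mathtt{Iter}}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bd}[1]{\lceil #1\rceil}
\newcommand{\lam}{\mathrm{lam}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\inl}{\mathtt{inl}}
\newcommand{\inr}{\mathtt{inr}}
\newcommand{\set}{\mathtt{set}}
\newcommand{\vs}{\vdash_{\mathrm{s}}}
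\newcommand{\mem}{\mathrel{\varepsilon}}
\newcommand{\Rule}[3]{\dfrac{#1}{#2}\ \textsc{(#3)}}

\title{Parametricity and the Strength of Predicative Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Calculus of Constructions with universes (\CCw) is usually modelled with
inaccessible cardinals. Miquel conjectured in 2001 that it is only as strong
as Zermelo's set theory with a sequence of Zermelo universes, a theory which
holds in $V_{\omega^2}$. We prove this conjecture. We show moreover that the
two systems have the same theorems of finite-order arithmetic, and that this
remains so after adding strong sums, excluded middle and proof irrelevance.
The proof is an abstraction theorem which relates each term to a program
computing bounds on ranks. We use one relation per universe, and each relation
treats the types of its own universe as non-informative. The same theorem
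shows that no encoding of the integers in the first universe supports large
elimination.
\end{abstract}

\section{Introduction}

The logical core of the Coq system is the Calculus of Constructions with
universes~\cite{Coquand86}, written \CCw. It has an impredicative sort $\Prop$
of propositions, and above it a cumulative hierarchy of predicative sorts
$\Type_1,\Type_2,\dots$ Luo's Extended Calculus of Constructions
(\ECC)~\cite{Luo94} adds strong sums. Neither system has primitive inductive
types.

The standard semantics reads $\Type_i$ as a set closed under the products of
\emph{all} families of its elements, and this calls for inaccessible
cardinals~\cite{Luo94,Werner97}. The known lower bound is much smaller. By
representing sets as pointed graphs, Miquel interpreted in \CCw{} Zermelo's set
theory with a sequence of \emph{Zermelo universes}, which are closed under
power sets but not under replacement. He conjectured that the two systems are
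equiconsistent~\cite[Chapter~9]{Miquel01}. He later found a four-sorted system
with exactly the strength of Zermelo's theory without
universes~\cite{Miquel06}. To our knowledge, the conjecture itself has remained
open.

The difficulty is to say which families a universe really has to be closed
under. This is a question of uniformity, and parametricity~\cite{Reynolds83} is
the usual tool for such questions. Keller and Lasson~\cite{KL12} adapted it to
calculi with an impredicative sort. They split the sorts according to whether
their inhabitants carry information, which lets parametricity relations take
propositional values. Their abstraction theorem then shows that a statement
which is not parametric has no proof.

In this paper, we make a similar split for a different kind of information: the rank
of a set. The split now depends on the universe in which ranks are measured.
An inhabitant of a type of $\Type_i$ may influence ranks in lower universes,
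but it has no influence on the bound for a rank in $\Type_i$. We define
accordingly one relation for each $i$, and the abstraction theorem shows that
every definable family over a type of $\Type_i$, with values in $\Type_i$, has
bounded rank. Hence $\omega$ iterations of the power set are enough to
interpret one more universe.

This proves Miquel's conjecture, in a stronger form
(Theorem~\ref{thm:main}). The systems \CCw{} and \ECC, with or without excluded
middle and proof irrelevance, prove exactly the same sentences of finite-order
arithmetic as Zermelo's theory with universes. In particular, they are all
proved consistent by the existence of $V_{\omega^2}$. The situation is very
different with inductive types, since excluded middle then yields the
consistency of $\mathsf{ZF}$~\cite{Carneiro26}.

Section~\ref{sec:systems} fixes the type theories and the set theories.
Section~\ref{sec:param} defines the relations and proves the abstraction
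theorem, first for a restricted conversion and then in general.
Section~\ref{sec:graphs} proves Miquel's lower bound in the form that we need.
In Section~\ref{sec:consequences} we derive the main theorem and an
independence result. We end with a comparison with earlier work.

\section{Universes in type theory and in set theory}\label{sec:systems}

\subsection{Presentation of the calculus}

The sorts are $\Prop<\Type_1<\Type_2<\cdots$, and the terms are given by
\[
A,B,M,N \;:=\; x \mid s \mid \forall x{:}A.B \mid \lambda x{:}A.M \mid M\,N
\mid \Sigma x{:}A.B \mid (M,N) \mid \pi_1M \mid \pi_2M .
\]
The letter $Q$ stands for $\forall$ or $\Sigma$. The reduction $\rhd$ is
generated by $(\lambda x{:}A.M)\,N\rhd M[N/x]$ and $\pi_i(M_1,M_2)\rhd M_i$.

Let $\sqsubseteq$ be the least reflexive relation which contains the order on
sorts and such that $A\sqsubseteq A'$ and $B\sqsubseteq B'$ imply
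\[
\forall x{:}C.B\sqsubseteq\forall x{:}C.B'
\qquad\text{and}\qquad
\Sigma x{:}A.B\sqsubseteq\Sigma x{:}A'.B'.
\]
We write $A\le B$ when $A\rhd^*A_0\sqsubseteq B_0$ and $B\rhd^*B_0$ for some
$A_0,B_0$. Terms related by $\sqsubseteq$ differ only in sorts lying outside
all redexes. So, by the Church--Rosser property, $\le$ is the usual
cumulativity relation, and it contains untyped conversion.

\begin{figure}[t]
\begin{gather*}
\Rule{}{\vdash\Prop:\Type_1}{Ax$_1$}\qquad
\Rule{}{\vdash\Type_i:\Type_{i+1}}{Ax$_2$}\\[1.5ex]
\Rule{\Gamma\vdash A:s}{\Gamma,x{:}A\vdash x:A}{Var}\qquad
\Rule{\Gamma\vdash M:B\quad\Gamma\vdash A:s}{\Gamma,x{:}A\vdash M:B}{Weak}\\[1.5ex]
\Rule{\Gamma\vdash A:s\quad\Gamma,x{:}A\vdash B:\Prop}
     {\Gamma\vdash\forall x{:}A.B:\Prop}{Imp}\qquad
\Rule{\Gamma\vdash A:\Type_i\quad\Gamma,x{:}A\vdash B:\Type_i}
     {\Gamma\vdash Qx{:}A.B:\Type_i}{Pred}\\[1.5ex]
\Rule{\Gamma\vdash A:s\quad\Gamma,x{:}A\vdash M:B}
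     {\Gamma\vdash\lambda x{:}A.M:\forall x{:}A.B}{Abs}\qquad
\Rule{\Gamma\vdash M:\forall x{:}A.B\quad\Gamma\vdash N:A}
     {\Gamma\vdash M\,N:B[N/x]}{App}\\[1.5ex]
\Rule{\Gamma\vdash M:A\quad\Gamma\vdash N:B[M/x]\quad\Gamma\vdash\Sigma x{:}A.B:s}
     {\Gamma\vdash(M,N):\Sigma x{:}A.B}{Pair}\\[1.5ex]
\Rule{\Gamma\vdash M:\Sigma x{:}A.B}{\Gamma\vdash\pi_1M:A}{Fst}\qquad
\Rule{\Gamma\vdash M:\Sigma x{:}A.B}{\Gamma\vdash\pi_2M:B[\pi_1M/x]}{Snd}\\[1.5ex]
\Rule{\Gamma\vdash M:A\quad\Gamma\vdash A:s\quad\Gamma\vdash B:s'\quad A\le B}
     {\Gamma\vdash M:B}{Cum}
\end{gather*}
\caption{The rules of \ECC. Declared variables are fresh.}\label{fig:rules}
\end{figure}

The rules of \ECC{} are in Figure~\ref{fig:rules}. They differ from
Luo's~\cite{Luo94} in two harmless ways. Pairs carry no annotation, which can
only type more terms. The rule \textsc{(Cum)} has the premise
$\Gamma\vdash A:s$, which is redundant because every type has a sort.

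The calculus \CCw{} is the fragment without sums. Some authors also omit
$\Prop<\Type_1$; our results hold for both variants. We write $\ECC_n$ for the
derivations which mention no sort above $\Type_n$. Every derivation lies in
some $\ECC_n$.

As usual $\bot$ is $\forall P{:}\Prop.P$, negation is implication of $\bot$,
conjunction is encoded impredicatively, and $=$ is Leibniz equality. We shall
consider two axioms:
\[
\EM:=\forall P{:}\Prop.\ \neg\neg P\to P,\qquad
\PI:=\forall(P{:}\Prop)(p\,q{:}P).\ p=q .
\]

\subsection{Zermelo universes}

The classical theory \Z{} has the axioms of extensionality, pairing, union,
power set and infinity, and the full separation scheme.

\begin{dfn}[Zermelo universes]
A \emph{Zermelo universe} is a transitive set which has $\omega$ as an element
and is closed under pairs, unions and power sets. The theory $\Z^n$ is \Z{}
together with the existence of Zermelo universes $U_1\in\dots\in U_n$, and
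$\Z^\omega$ is the union of the theories $\Z^n$.
\end{dfn}

In $\mathsf{ZF}$, the sets $V_{\omega\cdot2},V_{\omega\cdot3},\dots$ are
Zermelo universes, so $V_{\omega^2}$ is a model of $\Z^\omega$.

A sentence of \emph{finite-order arithmetic} is a sentence of set theory whose
quantifiers are all restricted to $\Pow^k(\omega)$, for some numeral $k$. This
covers the usual statements of arithmetic of any order. The theory \Z{} proves
that such a sentence is equivalent to its relativization to any Zermelo
universe, since a universe computes $\omega$ and power sets correctly.

\section{Parametricity for ranks}\label{sec:param}

Throughout this section we fix $n\ge1$ and work inside $\Z^{n+1}$. Terms
mention no sort above $\Type_n$, and $j$ ranges over $\{1,\dots,n\}$.

\subsection{Why are bounds needed?}

One would like to read $\Type_1$ as $V_{\omega\cdot2}$. This fails because the
family $k\mapsto\Pow^k(\omega)$ has no product there. The calculus can write a
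similar family, by iterating $X\mapsto(X\to\Prop)$ along a Church numeral. But
the type of these numerals is $\forall X{:}\Type_2.\,X\to(X\to X)\to X$, which
lives in $\Type_3$. So the product of the family is not required to be in
$\Type_1$.

We therefore attach numbers to values, and only admit functions whose action
on these numbers is computable. At level $i$, the number attached to an element
of $\Type_i$ bounds its rank, whereas $0$ is attached to every inhabitant of
such an element. An admissible family must then have a single bound.

Empty types need some care, since over an empty type nothing forces the
computation of this bound to terminate. We give every type a default element,
and record in a separate predicate which elements are real.

\subsection{Domains}

Let $e\cdot r$ be Kleene's partial application, for an acceptable numbering in
which $0\cdot r=0$ for all $r$. We fix a computable pairing of numbers which
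sends $(0,0)$ to $0$.

\begin{dfn}[Domains]
A \emph{domain} $D$ consists of a set $|D|$, a \emph{point} $p_D\in|D|$, a
subset of \emph{real} elements, and for each $j$ a relation $e\Vdash_j a$
between numbers and elements, read ``$e$ is a $j$-realizer of $a$''. We require
that, for each $j$, every element has a $j$-realizer and $0\Vdash_j p_D$.

The domain is \emph{$j$-uniform} if $0\Vdash_j a$ for all $a\in|D|$. We write
$D\subseteq D'$ if the carrier, the set of real elements and each relation of
$D$ are included in those of $D'$.
\end{dfn}

Let $\mathbf 0$ and $\mathbf 1$ be the domains with carrier $\{\emptyset\}$ in
which every number is a realizer, and where $\emptyset$ is real in $\mathbf 1$
only.

We represent functions by Aczel's encoding~\cite{Aczel99}:
\[
\lam(f)=\{\langle a,z\rangle\mid a\in\mathrm{dom}\,f,\ z\in f(a)\},\qquad
\app(u,a)=\{z\mid\langle a,z\rangle\in u\}.
\]
Then $\app(\lam(f),a)=f(a)$ for $a\in\mathrm{dom}\,f$. Moreover
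$\lam(f)=\emptyset$ if $f$ is constantly $\emptyset$.

\begin{dfn}[Products and sums]
Let $D$ be a domain and $F$ a function from $|D|$ to domains.
\begin{itemize}
\item For $f\in\prod_{a\in|D|}|F(a)|$, put $e\Vdash_j\lam(f)$ if, whenever
$r\Vdash_j a$ in $D$, the number $e\cdot r$ is defined and
$e\cdot r\Vdash_j f(a)$ in $F(a)$. The elements of $\forall(D,F)$ are the sets
$\lam(f)$ having a $j$-realizer for every $j$. Such an element is real if $f$
sends real elements to real elements. The point is $\lam(a\mapsto p_{F(a)})$.
\item The elements of $\Sigma(D,F)$ are the pairs $\langle a,b\rangle$ with
$a\in|D|$ and $b\in|F(a)|$. The $j$-realizers of a pair are the codes of pairs
of $j$-realizers. A pair is real if both components are. The point is
$\langle p_D,p_{F(p_D)}\rangle$.
\end{itemize}
\end{dfn}

Our conventions on $0$ ensure that these are domains. Both constructions are
monotone in $F$ for $\subseteq$, and $\Sigma$ is also monotone in $D$.

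Choose $d$ so large that $W_0=\Pow^d(\omega)$ contains every domain with
carrier $\{\emptyset\}$. For $1\le i\le n+1$, put
\[
W_{i,0}=W_{i-1},\qquad W_{i,k+1}=\Pow(W_{i,k}),\qquad
W_i=\bigcup_{k\in\omega}W_{i,k}.
\]
These sets exist in $\Z^{n+1}$. Indeed, if $W_{i-1}\in U_i$, the recursion on
$k$ takes its values in the set $U_i$. So $W_i$ is a subset of $U_i$, and an
element of $U_{i+1}$ when $i\le n$. All these sets are transitive, and they
increase with the indices. There is a constant $c$ such that a domain with
carrier included in $W_{i,k}$ belongs to $W_{i,k+c}$.

\begin{dfn}[Sorts]
The elements of $\sem\Prop$ are the domains with carrier $\{\emptyset\}$. The
elements of $\sem{\Type_i}$ are the domains $D$ such that
\begin{enumerate}
\item $|D|\subseteq W_{i,k}$ for some $k$, and
\item $D$ is $j$-uniform for all $j\ge i$.
\end{enumerate}
In $\sem{\Type_i}$, we put $e\Vdash_i D$ if and only if $|D|\subseteq W_{i,e}$.
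In all other cases, every number realizes every element of a sort. All elements
of a sort are real, and its point is $\mathbf 0$.
\end{dfn}

Condition (2) is our separation between informative and non-informative types.

\begin{lem}\label{lem:sorts}
\begin{enumerate}
\item If $s<s'$ then $\sem s\subseteq\sem{s'}$.
\item We have $0\Vdash_j\sem\Prop$ in $\sem{\Type_1}$ and, for $i<n$,
$0\Vdash_j\sem{\Type_i}$ in $\sem{\Type_{i+1}}$.
\item If every $F(a)$ is in $\sem\Prop$, then so is $\forall(D,F)$.
\item Let $D$ and all $F(a)$ be in $\sem{\Type_i}$. If $k\Vdash_iD$, and
$l\Vdash_iF(a)$ for all $a$, then $Q(D,F)$ is in $\sem{\Type_i}$ and
$k+l+3\Vdash_iQ(D,F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element of $\sem\Prop$ has its point as only element, so it is uniform
at all levels, and its carrier is included in $W_{1,0}$. An element of
$\sem{\Type_i}$ has its carrier included in $W_i=W_{i+1,0}$. In both cases
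every number realizes it in the next sort, at every level.

(2) The carrier of $\sem\Prop$ is included in $W_{1,0}$, and this domain is
uniform at all levels. The carrier of $\sem{\Type_i}$ is included in
$W_{i+1,0}$, and this domain is $j$-uniform for $j\ne i$.

(3) The only function to consider is constantly $\emptyset$.

(4) By transitivity, the elements of $Q(D,F)$ are pairs, or sets of pairs, of
elements of $W_{i,k+l}$. Hence they belong to $W_{i,k+l+3}$. Uniformity at
$j\ge i$ is preserved, because $0\cdot r=0$ and $0$ codes $(0,0)$.
\end{proof}

\subsection{Values and bounds}

We translate each term twice. Its \emph{value} is a set, and depends on a
finite assignment $\rho$ of elements of $W_{n+1}$ to its variables. Its
\emph{bound} is a number, possibly undefined, and depends on a finite
assignment $r$ of numbers. Whenever a set which is not a domain is used as a
domain, it is read as $\mathbf 0$.

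\begin{dfn}[Translations]
The value $\sem M_\rho$ and the bound $\bd M_r$ are given by
\begin{align*}
\sem x_\rho&=\rho(x) & \bd x_r&=r(x)\\
\sem s_\rho&=\sem s & \bd s_r&=0\\
\sem{Qx{:}A.B}_\rho&=Q\big(\sem A_\rho,\ a\mapsto\sem B_{\rho,x\mapsto a}\big) &
\bd{Qx{:}A.B}_r&=\bd A_r+\bd B_{r,x\mapsto0}+3\\
\sem{\lambda x{:}A.M}_\rho&=\lam\big(a\mapsto\sem M_{\rho,x\mapsto a}\big) &
\bd{\lambda x{:}A.M}_r&=\text{an index of }e\mapsto\bd M_{r,x\mapsto e}\\
\sem{M\,N}_\rho&=\app(\sem M_\rho,\sem N_\rho) &
\bd{M\,N}_r&=\bd M_r\cdot\bd N_r
\end{align*}
where $a$ ranges over $|\sem A_\rho|$ and the index is computed from $r$ by the
$s$-$m$-$n$ theorem. Pairs and projections are translated by pairs and
projections, of sets and of numbers respectively. A projection of a set which
is not a pair is $\emptyset$.
\end{dfn}

The map $r\mapsto\bd M_r$ is partial recursive. The definition of values is a
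recursion into the set $W_{n+1}$. To see that it never leaves this set, one
shows by induction on $M$ that there is a number $c_M$ such that
$\sem M_\rho\in W_{n+1,k+c_M}$ whenever $\rho$ has its values in $W_{n+1,k}$.
Under a binder, $a$ stays in $W_{n+1,k+c_A}$ by transitivity, and each clause
adds only a constant. This estimate is for arbitrary terms; typing will give
much better ones.

\begin{lem}\label{lem:raw}
We have $\sem{M[N/x]}_\rho=\sem M_{\rho,x\mapsto\sem N_\rho}$. If
$A\sqsubseteq B$, then $\sem A_\rho\subseteq\sem B_\rho$ as domains.
\end{lem}

\begin{proof}
The first claim is an induction on $M$. The second is an induction on
$\sqsubseteq$, by Lemma~\ref{lem:sorts}(1) and monotonicity.
\end{proof}

Let $\Gamma$ be a list of declarations of distinct variables, each mentioning
only earlier variables. An \emph{environment} $\rho\models\Gamma$ satisfies
$\rho(x)\in|\sem A_\rho|$ for each $x{:}A$ in $\Gamma$. It is \emph{real} if
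each $\rho(x)$ is real. We write $r\Vdash_j\rho$ if $r(x)\Vdash_j\rho(x)$ for
each $x$. Every environment has such an $r$.

\subsection{Abstraction for safe conversion}

A $\beta$-step preserves values when the argument lies in the domain of the
function. With untyped conversion, knowing this already requires
soundness~\cite{MW03}. We begin by building the condition into the calculus.

\begin{dfn}[Safe reduction]
We say that $N$ \emph{fits} $A$ in $\Gamma$ if $\sem N_\rho\in|\sem A_\rho|$
for all $\rho\models\Gamma$. The relation $\Rrightarrow_\Gamma$ is parallel
reduction, where $\Gamma$ is extended by $x{:}A$ under a binder $x{:}A$, and
where the $\beta$-rule is restricted to
\[
\dfrac{M\Rrightarrow_{\Gamma,x:A}M'\qquad N\Rrightarrow_\Gamma N'\qquad
N\text{ fits }A\text{ in }\Gamma}
{(\lambda x{:}A.M)\,N\Rrightarrow_\Gamma M'[N'/x]} .
\]
Projection redexes are not restricted. Let $\approx_\Gamma$ be the equivalence
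relation generated by $\Rrightarrow_\Gamma$, and $\preceq_\Gamma$ the preorder
generated by $\approx_\Gamma$ and $\sqsubseteq$.
\end{dfn}

\begin{lem}\label{lem:safe}
\begin{enumerate}
\item Let $\rho\models\Gamma$. If $M\approx_\Gamma N$ then
$\sem M_\rho=\sem N_\rho$. If $A\preceq_\Gamma B$ then
$\sem A_\rho\subseteq\sem B_\rho$.
\item If every environment of $\Gamma'$ restricts to an environment of
$\Gamma$, then $\Rrightarrow_\Gamma$ is included in $\Rrightarrow_{\Gamma'}$.
\item If $N$ fits $A$ in $\Gamma$, $N\Rrightarrow_\Gamma N'$ and
$M\Rrightarrow_{\Gamma,x:A,\Delta}M'$, then
$M[N/x]\Rrightarrow_{\Gamma,\Delta[N/x]}M'[N'/x]$. In particular, $\approx$ and
$\preceq$ are stable under the substitution of such an $N$.
\item The relation $\Rrightarrow_\Gamma$ is confluent.
\item If $Qx{:}A.B\preceq_\Gamma Qx{:}A'.B'$, then $A\preceq_\Gamma A'$ and
$B\preceq_{\Gamma,x:A}B'$. If $Q$ is $\forall$, then moreover
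$A\approx_\Gamma A'$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three items are inductions on the derivation of the reduction.
For~(1), the side condition of the $\beta$-rule gives
$\sem{(\lambda x{:}A.M)\,N}_\rho=\sem M_{\rho,x\mapsto\sem N_\rho}$, and we
conclude by the induction hypothesis and Lemma~\ref{lem:raw}. For~(2), side
conditions quantify universally over environments. For~(3), an environment
$\rho$ of $\Gamma,\Delta[N/x]$ gives the environment
$\rho,x\mapsto\sem N_\rho$ of $\Gamma,x{:}A,\Delta$, so side conditions are
preserved by Lemma~\ref{lem:raw}. The case of the variable $x$ uses~(2).

For (4), we prove the diamond property by the usual induction of Tait and
Martin-L\"of. By (1) and (2), reducing the annotation of a binder does not
change the relation under that binder. The only other new point arises when one
side contracts $(\lambda x{:}A.M)\,N$ and the other reduces it to
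$(\lambda x{:}A_1.M_1)\,N_1$. By (1), $N_1$ still fits $A_1$, so the second
redex may be contracted. The diagram is then closed by~(3). When both sides
contract the redex, it is closed by (3) as well.

For (5), first note that the reducts of $Qx{:}A.B$ are obtained by reducing $A$
and $B$. So, by~(4), this term is not equivalent to a sort or to a term with
the other quantifier. Moreover, if it is equivalent to $Qx{:}A_1.B_1$, then
$A\approx_\Gamma A_1$ and $B\approx_{\Gamma,x:A}B_1$.

Now follow a chain of $\approx$ and $\sqsubseteq$ steps from $Qx{:}A.B$. We
claim that each term $T$ of the chain is equivalent to some $Qx{:}A_1.B_1$ for
which the conclusion of (5) holds. Only a step $T\sqsubseteq T'$ with $T\ne T'$
needs an argument. Then $T$ is a sort or starts with a quantifier, so by the
remark it is $Qx{:}A_2.B_2$ with components equivalent to $A_1$ and $B_1$. Thus
$T'$ is $Qx{:}A_3.B_3$ with $A_2\sqsubseteq A_3$ and $B_2\sqsubseteq B_3$, and
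$A_3=A_2$ if $Q$ is $\forall$. The equivalence of $B_1$ and $B_2$ holds over
$\Gamma,x{:}A_1$, hence over $\Gamma,x{:}A$ by (1) and~(2). This proves the
claim. Applying the remark in the same way to the last term proves~(5).
\end{proof}

We define an auxiliary judgment $\Gamma\vs M:A$, in which $\Gamma$ need not be
well typed. The two axioms hold in every context, and $\Gamma\vs x:A$ holds for
each $x{:}A$ in $\Gamma$. The rules \textsc{(Imp)}, \textsc{(Pred)},
\textsc{(Abs)}, \textsc{(App)}, \textsc{(Fst)} and \textsc{(Snd)} are
unchanged, and \textsc{(Pair)} loses its third premise. Finally \textsc{(Cum)}
is replaced by
\[
\Rule{\Gamma\vs M:A\qquad A\preceq_\Gamma B}{\Gamma\vs M:B}{Sub}.
\]

\begin{thm}[Abstraction for safe conversion]\label{thm:safe}
If $\Gamma\vs M:A$ and $\rho\models\Gamma$, then in the domain $\sem A_\rho$:
\begin{enumerate}
\item $\sem M_\rho$ is an element;
\item if $r\Vdash_j\rho$, then $\bd M_r$ is defined and
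$\bd M_r\Vdash_j\sem M_\rho$;
\item if $\rho$ is real, then $\sem M_\rho$ is real.
\end{enumerate}
\end{thm}

\begin{proof}
We prove the three items together, by induction on the derivation. Variables
are immediate, the axioms follow from Lemma~\ref{lem:sorts}(2), and
\textsc{(Sub)} follows from Lemma~\ref{lem:safe}(1).

For \textsc{(Imp)} and \textsc{(Pred)}, put $D=\sem A_\rho$ and
$F(a)=\sem B_{\rho,x\mapsto a}$. Item (3) holds because all elements of a sort
are real. Let $r\Vdash_j\rho$. Since $0\Vdash_jp_D$, the induction hypothesis
shows that both
\[
k=\bd A_r\qquad\text{and}\qquad l=\bd B_{r,x\mapsto0}
\]
are defined. So $\bd{Qx{:}A.B}_r=k+l+3$ is defined. Together with
Lemma~\ref{lem:sorts}(3), this settles \textsc{(Imp)}.

For \textsc{(Pred)} in $\Type_i$, consider first $j=i$. The domain $D$ belongs
to $\sem{\Type_i}$, so it is $i$-uniform. Therefore
\[
(r,x\mapsto0)\Vdash_i(\rho,x\mapsto a)\qquad\text{for \emph{every} }a\in|D| .
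\]
By the induction hypothesis, the single number $l$ is an $i$-realizer of every
$F(a)$. Lemma~\ref{lem:sorts}(4) now gives (2) for $j=i$. It also gives (1),
since $\rho$ has an $i$-realizer. For $j\ne i$ every number is a realizer, so
(2) follows from~(1).

For \textsc{(Abs)}, put $f(a)=\sem M_{\rho,x\mapsto a}$. By the induction
hypothesis, $f(a)$ is an element of $\sem B_{\rho,x\mapsto a}$, and it is real
if $\rho$ and $a$ are. If $r\Vdash_j\rho$ and $e\Vdash_ja$, then
$\bd{\lambda x{:}A.M}_r\cdot e=\bd M_{r,x\mapsto e}$ is a $j$-realizer of
$f(a)$. As $\rho$ has a realizer at every level, $\lam(f)$ belongs to the
product, and the three items follow.

The rules \textsc{(App)}, \textsc{(Pair)}, \textsc{(Fst)} and \textsc{(Snd)}
restate the definitions of $\forall(D,F)$ and $\Sigma(D,F)$, once
$\sem{B[N/x]}_\rho$ is rewritten as $F(\sem N_\rho)$ by Lemma~\ref{lem:raw}.
\end{proof}

\subsection{Removing the restriction on conversion}

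By Theorem~\ref{thm:safe}, if $\Gamma\vs N:A$ then $N$ fits $A$ in $\Gamma$.
We use this to show that every reduction of a typed term is safe.

Three structural properties of $\vs$ follow by induction on derivations. The
judgment is stable under weakening, and under replacing a declaration $x{:}A$
by $x{:}A'$ with $A\approx A'$. Both use Lemma~\ref{lem:safe}(1,2), and the
second uses \textsc{(Sub)} at the variable $x$. It is also stable under
substituting for $x{:}A$ a term of type $A$, by Lemma~\ref{lem:safe}(3).

\begin{lem}[Subject reduction]\label{lem:sr}
If $\Gamma\vs M:T$ and $M\rhd M'$, then $M\Rrightarrow_\Gamma M'$ and
$\Gamma\vs M':T$.
\end{lem}

\begin{proof}
We argue by induction on the derivation. The case of \textsc{(Sub)} is
immediate.

Suppose first that the step occurs in an immediate subterm. This subterm is
typed by a premise, so the induction hypothesis shows that the step is safe,
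and we apply the same rule again. Two adjustments may be needed. If the
annotation $A$ of a binder reduces to $A'$, we replace the declaration
$x{:}A$; for \textsc{(Abs)} we also use
$\forall x{:}A'.B\approx_\Gamma\forall x{:}A.B$. If a term $N$ which the rule
substitutes in a type $B$ reduces to $N'$, we use
$B[N/x]\approx_\Gamma B[N'/x]$, given by Lemma~\ref{lem:safe}(3). This concerns
\textsc{(App)}, \textsc{(Pair)} and \textsc{(Snd)}.

Suppose next that $M$ is the contracted redex $(\lambda x{:}C.M_0)\,N$, with
premises $\lambda x{:}C.M_0:\forall x{:}A.B$ and $N:A$. The derivation of the
first premise ends with \textsc{(Abs)} followed by instances of
\textsc{(Sub)}. So $\Gamma,x{:}C\vs M_0:B_0$ for some $B_0$ with
$\forall x{:}C.B_0\preceq_\Gamma\forall x{:}A.B$. Lemma~\ref{lem:safe}(5) gives
$C\approx_\Gamma A$ and $B_0\preceq_{\Gamma,x:C}B$. Hence $\Gamma\vs N:C$, so
$N$ fits $C$ and the step is safe. By substitution, $M_0[N/x]$ has type
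$B_0[N/x]\preceq_\Gamma B[N/x]$.

Suppose finally that $M$ is the contracted redex $\pi_i(M_1,M_2)$, where the
pair has type $\Sigma x{:}A.B$. This step is always safe. In the same way we
find $A_0,B_0$ with $M_1:A_0$, $M_2:B_0[M_1/x]$, $A_0\preceq_\Gamma A$ and
$B_0\preceq_{\Gamma,x:A_0}B$. Thus $M_1$ has type $A$, and $M_2$ has type
$B[M_1/x]\approx_\Gamma B[\pi_1(M_1,M_2)/x]$.
\end{proof}

\begin{thm}[Abstraction]\label{thm:abs}
The conclusions of Theorem~\ref{thm:safe} hold for every judgment
$\Gamma\vdash M:A$ of $\ECC_n$.
\end{thm}

\begin{proof}
We show $\Gamma\vs M:A$ by induction on the derivation. The rule
\textsc{(Weak)} is admissible, so only \textsc{(Cum)} needs an argument. There
$A\rhd^*A_0\sqsubseteq B_0$ and $B\rhd^*B_0$. By the induction hypothesis, $A$
and $B$ are typed in $\vs$. Lemma~\ref{lem:sr} gives $A\approx_\Gamma A_0$ and
$B\approx_\Gamma B_0$. Hence $A\preceq_\Gamma B$, and \textsc{(Sub)} applies.
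\end{proof}

\section{Sets as pointed graphs}\label{sec:graphs}

The construction of this section is Miquel's~\cite{Miquel01}. We include a
proof because we need its precise form. We work in \CCw, without axioms and
without using $\Prop<\Type_1$.

Formulas are read negatively. Each atomic formula, including Leibniz
equalities, is doubly negated, and $\lor$ and $\exists$ are defined by De
Morgan's laws. All formulas are then stable under double negation, so classical
reasoning is valid. Predicate variables may still be instantiated by arbitrary
formulas.

\begin{dfn}[Graphs]
A \emph{graph of level $i$} is a triple $g=(X,R,a)$ with $X:\Type_i$,
$R:X\to X\to\Prop$ and $a:X$. We read $R\,x\,y$ as ``$x$ is a child of $y$''. A
\emph{bisimulation} is a relation such that, when two nodes are related, each
child of either is related to a child of the other. We write $g\sim h$ if some
bisimulation relates the distinguished nodes, and
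\[
g\mem(Y,S,b)\quad\text{for}\quad\exists y.\ S\,y\,b\land g\sim(Y,S,y).
\]
\end{dfn}

Triples are only a notation, and a quantifier over graphs stands for three
quantifiers. By cumulativity, a graph of level $i$ has all higher levels. For a
formula $\varphi$ of set theory, let $\varphi^{(m)}$ be obtained by letting the
variables range over graphs of level $m$, and reading $=$ as $\sim$ and $\in$
as $\mem$. Our translation of sentences is $\varphi^\dagger:=\varphi^{(2)}$.

The relation $\sim$ is an equivalence relation respected by $\mem$, so it is
respected by all translated formulas. Extensionality holds: if $(X,R,a)$ and
$(Y,S,b)$ have the same members, then adding the pair $(a,b)$ to the relation
$(X,R,x)\sim(Y,S,y)$ gives a bisimulation.

\begin{lem}\label{lem:graphs}
Let $X:\Type_i$, $R:X\to X\to\Prop$ and $p:X\to\Prop$. There is a graph
$\set(X,R,p)$ of level $i$ whose members are exactly the graphs bisimilar to
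some $(X,R,x)$ with $p\,x$. Moreover, graphs of level $i$ include an empty set,
and are closed under pairs, unions, power sets and separation. These operations
have their defining properties with respect to graphs of every level.
\end{lem}

\begin{proof}
For $X,Y:\Type_i$, put
$X\oplus Y:=(X\to\Prop)\to(Y\to\Prop)\to\Prop$, with
$\inl\,x:=\lambda p\,q.\,p\,x$ and $\inr\,y:=\lambda p\,q.\,q\,y$. This type is
in $\Type_i$. Applying both sides of an equation to suitable predicates shows
that $\inl$ and $\inr$ are injective and have disjoint images.

Let $X^+:=X\oplus(X\to\Prop)$. Define $R^+$ so that the children of $\inl\,y$
are the $\inl\,x$ with $R\,x\,y$, and the children of $\inr\,p$ are the
$\inl\,x$ with $p\,x$. The graph of $\inl$ is a bisimulation, so
$\set(X,R,p):=(X^+,R^+,\inr\,p)$ has the required members.

The empty set is obtained from the false predicate on $\Prop$. The pair of
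$(X,R,a)$ and $(Y,S,b)$ is obtained from the disjoint union of $R$ and $S$ on
$X\oplus Y$ and the predicate which holds of $\inl\,a$ and $\inr\,b$. For
$g=(X,R,a)$, the union, the subset defined by $\varphi$ and the power set are
\begin{gather*}
\set(X,R,\lambda x.\,\exists y.\ R\,x\,y\land R\,y\,a),\qquad
\set(X,R,\lambda x.\,R\,x\,a\land\varphi(X,R,x)),\\
\set(X^+,R^+,\lambda v.\,\exists p.\ v=\inr\,p\land\forall x.\ p\,x\to R\,x\,a).
\end{gather*}
The last graph contains every subset $h$ of $g$, whatever its level. Indeed, by
extensionality, $h$ is bisimilar to
$\set(X,R,\lambda x.\,R\,x\,a\land(X,R,x)\mem h)$.
\end{proof}

\begin{lem}\label{lem:univ}
There is a graph $u_i$ of level $i+1$ whose members are exactly the graphs
bisimilar to a graph of level $i$.
\end{lem}

\begin{proof}
In $\Type_{i+1}$, define
\[
G:=\big(\forall X{:}\Type_i.\ (X\to X\to\Prop)\to X\to\Prop\big)\to\Prop,
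\qquad\iota(X,R,a):=\lambda k.\,k\,X\,R\,a .
\]
If $\iota(g)=\iota(h)$ then $g\sim h$, as we see by applying both sides to the
predicate of being bisimilar to $g$. Let $E\,v\,w$ hold if $v=\iota(Y,S,y')$
and $w=\iota(Y,S,y)$ for some $Y,S,y,y'$ with $S\,y'\,y$.

We claim that $(X,R,a)\sim(G,E,\iota(X,R,a))$. Relate $x$ to $w$ when
$w=\iota(h)$ for some $h\sim(X,R,x)$. A child of $x$ is matched by a child of
the distinguished node of $h$, which gives a child of $w$. Conversely, let
$\iota(Y,S,y')$ be a child of $w=\iota(Y,S,y)$, with $S\,y'\,y$. Then
$(Y,S,y)\sim h\sim(X,R,x)$, so $y'$ is matched by a child of $x$. This proves
the claim, and we take $u_i:=\set(G,E,\lambda w.\,\exists g.\ w=\iota(g))$.
\end{proof}

\begin{thm}[Lower bound]\label{thm:lower}
If $\Z^n\vdash\varphi$, then \CCw{} proves $\varphi^{(n+2)}$. If moreover
$\varphi$ is a sentence of finite-order arithmetic, then \CCw{} proves
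$\varphi^\dagger$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:graphs} and~\ref{lem:univ}, each $u_i$ is transitive,
contains the empty set, and is closed under pairs, unions and power sets. In
particular $u_1$ is an inductive set of level~$2$. So all the axioms of \Z{}
hold at each level $m\ge2$, and $\omega$, being a subset of $u_1$, has
level~$2$. At level $n+2$, the graphs $u_2\mem\dots\mem u_{n+1}$ are therefore
Zermelo universes. This proves the first claim.

For the second, we may assume $n\ge1$. At level $n+2$, the sentence $\varphi$
is equivalent to its relativization to the universe $u_2$. By
Lemma~\ref{lem:univ} and an induction on formulas, this relativization is
equivalent to $\varphi^{(2)}$.
\end{proof}

\section{Consequences of the abstraction theorem}\label{sec:consequences}

\subsection{Classical axioms}

Call a proposition \emph{true}, in a real environment, if its value has a real
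element. By Theorem~\ref{thm:abs}, a proposition provable from true axioms is
true.

Truth is easy to compute. A proposition $\forall x{:}A.B$ is true if and only
if $B$ is true for every real element of $\sem A$. Hence implication and
conjunction have their classical meaning, and $\bot$ is false. Next, \emph{every}
function from a carrier $|D|$ to $|\sem\Prop|$ gives a real element of the
product: it is realized by $0$, and all its values are real. So quantifiers
over predicates range over all predicates, and likewise for relations. In
particular, a Leibniz equality between real elements is true exactly when they
are identical.

It follows that \EM{} is true. So is \PI, because the carrier of a proposition
is a singleton.

\subsection{Miquel's conjecture}

\begin{thm}\label{thm:main}
For each $n$, the theory $\Z^{n+1}$ proves the consistency of
$\ECC_n+\EM+\PI$. For a sentence $\varphi$ of finite-order arithmetic, the
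following are equivalent:
\begin{enumerate}
\item $\Z^\omega$ proves $\varphi$;
\item \CCw{} proves $\varphi^\dagger$;
\item $\ECC+\EM+\PI$ proves $\varphi^\dagger$.
\end{enumerate}
The systems $\Z^\omega$, \CCw, \ECC{} and $\ECC+\EM+\PI$ are equiconsistent,
provably in primitive recursive arithmetic.
\end{thm}

\begin{proof}
Section~\ref{sec:param} was carried out in $\Z^{n+1}$. The two axioms are true
and $\bot$ is not, which gives the first claim. Theorem~\ref{thm:lower} shows
that (1) implies (2), and (2) clearly implies~(3).

Assume (3). Choose $n$ so large that $\ECC_n$ contains the given derivation,
the proof of Lemma~\ref{lem:graphs} at level~$2$, and the proofs of
extensionality and infinity at that level. The theory $\Z^{n+1}$ can check these
derivations, and so it proves that their conclusions are true. We continue to
reason in that theory.

Let $\mathcal M$ be the set of triples $(D,R,a)$, where $D$ is an element of
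$\sem{\Type_2}$, $R$ is an element of the domain of binary relations on $D$,
and $a$ is real in $D$. We divide $\mathcal M$ by the truth of $\sim$ and equip
it with the truth of $\mem$. By our description of truth, $\varphi^\dagger$ is
true if and only if $\mathcal M\models\varphi$. Likewise, $\mathcal M$
satisfies extensionality, pairing, union, power set and infinity.

Furthermore, $\mathcal M$ is \emph{full}: if $S$ is any set of members of an
element $(D,R,a)$, then $S$ is the set of members of some element. Indeed,
apply Lemma~\ref{lem:graphs} to the predicate which holds of $x$ when $(D,R,x)$
represents an element of $S$. This is allowed because all predicates are
present.

Define $h$ from $\omega$ to $\mathcal M$ by iterating the successor operation
of $\mathcal M$ on its empty set. By induction, the members of $h(k)$ are the
$h(l)$ with $l<k$, and $h$ is injective. By fullness, the image of $h$ is the
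set of members of an inductive element of $\mathcal M$, which must be the least
one. Now extend $h$ to $\Pow(\omega),\Pow^2(\omega),\dots$ by sending $S$ to
the element whose members are the $h(x)$ with $x\in S$. By fullness and
extensionality, this is an isomorphism from $(\Pow^k(\omega),\in)$ onto the
corresponding structure of $\mathcal M$. Since $\mathcal M\models\varphi$, we
conclude $\varphi$. This proves~(1).

Both passages between (1) and (3) are primitive recursive transformations of
proofs. Applied to a contradiction, they give equiconsistency.
\end{proof}

\subsection{Independence of large elimination}

As in~\cite{KL12}, a statement which violates the relations cannot be proved.
Consider the following proposition, read negatively:
\[
\Iter:=\exists(N{:}\Type_1)(z{:}N)(S{:}N\to N)(T{:}N\to\Type_1).\
\forall x{:}N.\ T\,(S\,x)=(T\,x\to\Prop).
\]
It is provable as soon as $\Type_1$ contains a type of integers with large
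elimination, since $T$ can then be defined by recursion.

\begin{thm}
The proposition \Iter{} is not provable in $\ECC+\EM+\PI$. Moreover,
Theorem~\ref{thm:main} still holds if $\neg\Iter$ is added to this system.
\end{thm}

\begin{proof}
It is enough to show in $\Z^{n+1}$ that \Iter{} is not true. Suppose that
$N,z,S,T$ are real witnesses, and let $e\Vdash_1T$. Since $N$ is $1$-uniform,
$l=e\cdot0$ is defined, and the carrier of every value of $T$ is included in
$W_{1,l}=\Pow^{d+l}(\omega)$.

Let $D_k$ be the value of $T$ at the real element $S^k(z)$. By the equation,
the elements of $D_{k+1}$ correspond to all the functions from $|D_k|$ to
$|\sem\Prop|$. So $\Pow(|D_k|)$ injects into $|D_{k+1}|$. Also $\omega$ injects
into $|D_1|$, because $|D_0|$ is not empty and there are infinitely many
domains with carrier $\{\emptyset\}$. By induction, $\Pow^k(\omega)$ injects
into $|D_{k+1}|$. For $k=d+l+1$ this contradicts Cantor's theorem.
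\end{proof}

\section{Related works and discussion}

The set-theoretic models of Werner~\cite{Werner97} and of Lee and
Werner~\cite{LW11} use inaccessible cardinals, as does Luo's realizability
model~\cite{Luo94}. Luo's proof of strong normalization avoids them, by a
syntactic induction on the level and the degree of types. It is the closest
earlier work on upper bounds. We know of no published calibration of that proof
against Zermelo universes. In any case, normalization of the pure calculus does
not by itself give conservativity for finite-order arithmetic, or a model of
classical axioms.

Exact results were known for smaller systems. Miquel~\cite{Miquel06} showed
that the pure type system $\lambda Z$ is conservative over an intuitionistic
variant of \Z. Van den Berg and Otten~\cite{BO23} proved conservativity over
higher-order arithmetic for type theories with a single level of universes. In
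the other direction, Carneiro~\cite{Carneiro26} proved the consistency of
$\mathsf{ZF}$ in the Calculus of Inductive Constructions with excluded middle.
Theorem~\ref{thm:main} shows that his result cannot be obtained without
inductive types, however many universes are used (assuming $\mathsf{ZF}$ is
consistent).

Our model combines several known ideas. Relating an object to a numerical bound
is Howard's majorizability~\cite{Howard73}. Domains with realizers are
assemblies, as in Luo's model, and the distinction between elements and real
elements comes from Kreisel's modified realizability~\cite{Kreisel59}. The link
between realizability and parametricity is studied by Bernardy and
Lasson~\cite{BL11}. Our separation of informative types resembles
the splitting of sorts by Keller and Lasson~\cite{KL12}. What we
add is to make this separation once for each universe, and to let realizers
measure ranks.

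The problem raised by untyped conversion in proof-irrelevant models was pointed
out by Miquel and Werner~\cite{MW03}. Adams~\cite{Adams06}, and Siles and
Herbelin~\cite{SH12}, relate untyped and typed conversion in pure type systems
by means of a typed parallel reduction. Safe reduction is a semantic variant of
their method. Its side condition mentions only values, which is why
cumulativity causes no difficulty.

\section{Conclusion}

A family of types which is definable in \ECC{} has bounded rank whenever it is
indexed by a type of its own universe. This uniformity is enough to interpret
the whole hierarchy below $V_{\omega^2}$. It settles Miquel's conjecture, and
it identifies the finite-order arithmetic of the calculus, with or without
classical logic.

Two questions remain. Our translations each lose a bounded number of universes,
so we have not determined the exact strength of each $\ECC_n$. Also, our model
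is not designed to validate functional or propositional extensionality. We
expect that a binary version of the predicate of real elements would cover
these axioms.

\end{document}
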